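# Linear splines on transposition Cayley graphs split over blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesnevich computed the degree-one parts of the two dot-action representations attached to an arbitrary connected graph. We give a short, self-contained proof. Up to one trivial summand, the space of linear splines is a direct sum over the blocks of the graph, and each summand is the solution space of a single additive equation. The same coordinates give short proofs of Lesnevich's theorems on trees and on vertex connectivity.

## 1. Introduction

Let $\Gamma=([n],E)$ be a connected simple graph with $n\ge2$. We identify an edge $e=ij$ with the transposition $(i\,j)\in S_n$. A *spline* is a map $\rho:S_n\to\mathbb C[t_1,\dots,t_n]$ such that
$$\rho(w)\equiv\rho(we)\pmod{t_{w(i)}-t_{w(j)}}\qquad(w\in S_n,\ e=ij\in E).$$
Splines form a graded ring $M=M_\Gamma=\bigoplus_d M^d$. It contains the constant maps $t_i$ and the maps $x_i:w\mapsto t_{w(i)}$.

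The *dot action* of $S_n$ on $M$ is $(g\cdot\rho)(w)=g(\rho(g^{-1}w))$, where $g(t_i)=t_{g(i)}$ [Tym]. It permutes the $t_i$ and fixes each $x_i$. It therefore descends to the graded quotients
$$L=M/(t_1,\dots,t_n),\qquad R=M/(x_1,\dots,x_n).$$
We write $\operatorname{ch}$ for the Frobenius characteristic. The permutation module on the $r$-subsets of $[n]$ has characteristic $h_rh_{n-r}$.

A *block* of $\Gamma$ is a maximal connected subgraph with no cut vertex of its own. Every edge lies in exactly one block, and the blocks with two vertices are the bridges. Write $|B|$ for the number of vertices of a block $B$, and define a partition $\lambda(B)$ of $n$ as follows.

- If $B$ is a bridge, its parts are the sizes of the two components left when that edge is deleted.
- If $|B|\ge3$, then $\lambda(B)=(n-1,1)$.

**Theorem 1** (Lesnevich). *If $\Gamma$ has $b$ blocks, then*
$$\operatorname{ch}L_1=\sum_B h_{\lambda(B)}-h_{n-1,1}+(n-b)h_n,\qquad \operatorname{ch}R_1=\sum_B\bigl(h_{\lambda(B)}-h_n\bigr).$$

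This is Theorem D of [Les], in the explicit form of Corollary 9.3 there. We translate it into the notation of [Les] at the end of Section 3.

### Previous work

For Hessenberg graphs, $L$ is the cohomology of a regular semisimple Hessenberg variety. In that case the $h$-expansion of $\operatorname{ch}L_1$ was found by Chow using $P$-tableaux [Ch], by Cho, Hong and Lee geometrically [CHL], and by Ayzenberg, Masuda and Sato using splines [AMS]. Later work treats types B and C [Les2] and dihedral groups [BHLMP].

For arbitrary graphs, the only proof I know is Lesnevich's, which builds on [AMS] and occupies Sections 5–9 of [Les]. It constructs a family of splines and relations among them, completes the blocks to cliques, and chooses a special vertex labelling. It then proves that the family spans, by an induction on $n$ that distinguishes three types of graph. After one type is split into five subtypes, the resulting dimension recursion is matched with a closed formula. Bases and characters follow by a dimension count.

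### What is new

The contribution is the proof. Its main step is an explicit equivariant decomposition
$$M^1=\mathbb Cx_1\oplus\bigoplus_B U_B$$
over the blocks of $\Gamma$ (Lemma 2), whose summands can be computed directly (Lemma 3). It needs no induction on the graph, special labelling, relations among generators, or dimension recursion. The only case distinction is whether a block is a bridge.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 reproves the other two main theorems of [Les]. No result of [Les] and no geometry is used.

## 2. Coordinates

We use the change of variables that relates a Hessenberg variety to its "twin". It is due to Ayzenberg and Buchstaber [AB]; see also [MS, §4].

Let $F$ be the ring of functions $S_n\to\mathbb C$. At each $w$, the values $x_1(w),\dots,x_n(w)$ are the variables $t_1,\dots,t_n$ in some order. Hence every map $\rho:S_n\to\mathbb C[t]$ is uniquely a polynomial in $x_1,\dots,x_n$ with coefficients in $F$. The dot action affects only the coefficients, by $(g\cdot a)(w)=a(g^{-1}w)$.

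Let $\rho_w\in\mathbb C[x]$ be obtained by evaluating the coefficients at $w$, so that $\rho(w)=\rho_w(t_{w(1)},\dots,t_{w(n)})$. For $e=ij$ and every $l$, we have $t_{we(l)}\equiv t_{w(l)}$ modulo $t_{w(i)}-t_{w(j)}$. The spline condition therefore becomes
$$\rho_w\equiv\rho_{we}\pmod{x_i-x_j}\qquad(w\in S_n,\ e=ij\in E).\tag{1}$$

Call $a\in F$ *$e$-invariant* if $a(we)=a(w)$ for all $w$. We repeatedly use the fact that the edges of a connected graph generate the symmetric group on its vertices. For example, it gives $M^0=\mathbb C$.

For $T\subseteq[n]$, let $F_T\subseteq F$ consist of the functions whose value at $w$ depends only on the set $w(T)$. This is the permutation module on $|T|$-subsets.

## 3. Proof of Theorem 1

A linear form is a multiple of $x_i-x_j$ exactly when its coefficients sum to zero and vanish outside $\{i,j\}$. So by (1), $\rho=\sum_l a_lx_l$ with $a_l\in F$ is a spline if and only if
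$$\sum_l a_l\ \text{ is constant, and each }a_l\text{ is $e$-invariant for every edge }e\not\ni l.\tag{2}$$
Hence $M^1=\mathbb Cx_1\oplus Z$, where $Z$ is the submodule on which $\sum_l a_l=0$.

### Splitting over blocks

Fix a block $B$ and delete its edges from $\Gamma$. Each resulting component contains a vertex of $B$, because $\Gamma$ is connected. It contains only one: otherwise a shortest path joining two of them could be added to $B$, contradicting maximality.

For $v\in B$, let $T_v=T_v^B$ be the vertex set of the component containing $v$. These sets partition $[n]$, and the only edges of $\Gamma$ between different parts are the edges of $B$. Since $B-v$ is connected, we obtain:

- **(i)** every edge between $T_v$ and its complement contains $v$;
- **(ii)** both $T_v$ and its complement induce connected subgraphs of $\Gamma$.

Define the $S_n$-module
$$U_B=\Bigl\{\sum_{v\in B}f_vx_v\ :\ f_v\in F_{T_v},\ \sum_{v\in B}f_v=0\Bigr\}.$$

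**Lemma 2.** $Z=\bigoplus_BU_B$.

*Proof.* By (i), an edge not containing $v$ preserves the set $T_v$. So $U_B\subseteq Z$ by (2).

Let $\pi_B$ be the $F$-linear map on linear forms that sends $x_l$ to $x_v$ for $l\in T_v$. If $\rho=\sum a_lx_l\in Z$, the coefficient of $x_v$ in $\pi_B\rho$ is
$$f_v=\sum_{l\in T_v}a_l=-\sum_{l\notin T_v}a_l .$$
By (2), the first sum is invariant under the edges inside the complement of $T_v$, and the second is invariant under the edges inside $T_v$. By (ii), these edges together generate the stabilizer of $T_v$. Thus $f_v\in F_{T_v}$. Also $\sum_vf_v=\sum_la_l=0$, so $\pi_BZ\subseteq U_B$.

For an edge $ij$, the map $\pi_B$ fixes $x_i-x_j$ if $ij$ lies in $B$, and kills it otherwise. Since $\Gamma$ is connected, every element of $Z$ is an $F$-linear combination of these edge differences. Since $B$ is connected, an element of $U_B$ needs only the edges of $B$. Hence $\sum_B\pi_B$ is the identity on $Z$, while $\pi_B$ is the identity on $U_B$ and zero on $U_{B'}$ for $B'\ne B$. ∎

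The same projections split the $(n-1)$-dimensional space of forms with constant coefficients summing to zero. This gives the familiar identity
$$\sum_B(|B|-1)=n-1.\tag{3}$$

### Computing one summand

If $B$ is a bridge $ij$, then $T_i$ and $T_j$ are complementary, so $F_{T_i}=F_{T_j}$ and $U_B=F_{T_i}\,(x_i-x_j)$. Thus $\operatorname{ch}U_B=h_{\lambda(B)}$.

For larger blocks we use the following finite analogue of Pexider's functional equation.

**Lemma 3.** *Let $T_1,\dots,T_m$ partition $[n]$ into $m\ge3$ nonempty parts. The solutions of $f_1+\dots+f_m=0$ with $f_v\in F_{T_v}$ are exactly*
$$f_v(w)=c_v+\sum_{p\in w(T_v)}u_p,$$
*where $c\in\mathbb C^m$ and $u\in\mathbb C^n$ each have coordinate sum zero. The solution determines $(c,u)$.*

*Proof.* These functions are clearly solutions. Conversely, take a solution and regard $f_v$ as a function on subsets of size $n_v=|T_v|$. An *exchange* replaces one element of a subset by another. Any two subsets of the same size in a given set are linked by exchanges within that set.

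Fix $p\ne q$. For $A\subseteq[n]\setminus\{p,q\}$ of size $n_v-1$, put
$$\Delta_v(A)=f_v(A\cup\{p\})-f_v(A\cup\{q\}).$$
Suppose $v\ne v'$, and let $A,A'\subseteq[n]\setminus\{p,q\}$ be disjoint sets of sizes $n_v-1$ and $n_{v'}-1$. Choose $w$ with $w(T_v)=A\cup\{p\}$ and $w(T_{v'})=A'\cup\{q\}$. Subtracting the equation at $(p\,q)w$ from the equation at $w$ gives
$$\Delta_v(A)=\Delta_{v'}(A').\tag{4}$$

If two arguments $A_1,A_2$ of $\Delta_v$ differ by an exchange, then $n-n_v-2$ elements lie outside $A_1\cup A_2\cup\{p,q\}$. Because there is a third part, this number is at least $n_{v'}-1$. So one set $A'$ serves in (4) for both $A_1$ and $A_2$. It follows that $\Delta_v$ is constant. By (4), its value $d(p,q)$ does not depend on $v$.

Put $d(p,p)=0$. Given any $p,q,r$, we can compute $d(p,q)$, $d(p,r)$ and $d(q,r)$ from a single set $A$ of size $n_1-1\le n-3$ that avoids $p,q,r$. This gives $d(p,q)=d(p,r)-d(q,r)$. Hence $d(p,q)=u_p-u_q$ for a unique $u\in\mathbb C^n$ with sum zero.

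Now $f_v(X)-\sum_{p\in X}u_p$ is unchanged by exchanges of the $n_v$-set $X$, so it is a constant $c_v$. Summing over $v$ with $X=T_v$ gives $\sum_v c_v=0$. ∎

In this parametrization, $S_n$ fixes $c$ and permutes the coordinates of $u$. So for $|B|\ge3$,
$$\operatorname{ch}U_B=(|B|-1)h_n+(h_{n-1,1}-h_n).$$

### Conclusion

For every block, bridge or not, we have found $\operatorname{ch}U_B=h_{\lambda(B)}+(|B|-2)h_n$. Lemma 2 and (3) give
$$\operatorname{ch}M^1=h_n+\sum_B\operatorname{ch}U_B=\sum_Bh_{\lambda(B)}+(n-b)h_n.\tag{5}$$
Since $M^0=\mathbb C$, the module $L_1$ is the quotient of $M^1$ by the span of the $t_i$, which has characteristic $h_{n-1,1}$. Likewise $R_1$ is the quotient by the span of the $x_i$, which has characteristic $nh_n$. Subtracting these from (5) proves Theorem 1. ∎

### Comparison with the statements in [Les]

Let $E_1$ be the set of bridges with no endpoint of degree one, and let $E_2$ be the set of all other blocks. Every $B\in E_2$ has $\lambda(B)=(n-1,1)$. Since $h_n=s_n$ and $h_{n-1,1}=s_n+s_{n-1,1}$, Theorem 1 reads
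$$\operatorname{ch}L_1=\sum_{e\in E_1}h_{\lambda(e)}+(|E_2|-1)h_{n-1,1}+(n-b)h_n,$$
$$\operatorname{ch}R_1=\sum_{e\in E_1}(h_{\lambda(e)}-s_n)+|E_2|\,s_{n-1,1}.$$

If deleting a cut vertex $j$ leaves $\mathfrak c(j)+1$ components, then $j$ lies in $\mathfrak c(j)+1$ blocks. Counting the edges of the block-cut tree gives $\sum_j\mathfrak c(j)=b-1$. So $n-b=n-1-\sum_j\mathfrak c(j)$, and these are exactly the formulas of [Les, Corollary 9.3].

By (3), $n-b\ge1$. Also $E_2\ne\emptyset$, since a graph whose blocks are all bridges is a tree and has a leaf. So $\operatorname{ch}L_1$ is $h$-positive. The Schur expansions follow from $h_{n-r,r}=\sum_{i=0}^r s_{n-i,i}$ for $r\le n/2$.

**Remark (generators).** The proof also yields the spanning set of [Les, Theorem 7.2]. Write $[\,\cdot\,]$ for the indicator function of a condition on $w$. For a bridge $ij$, the space $U_B$ has the basis $[w(T_i)=A]\,(x_i-x_j)$, where $|A|=|T_i|$. For $|B|\ge3$, the element of $U_B$ with parameters $(c,u)$ is $\sum_vc_vx_v+\sum_pu_pz_p$, where
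$$z_p=\sum_{v\in B}[w^{-1}(p)\in T_v]\,x_v=t_p-\sum_{v\in B}[w^{-1}(p)\in T_v\setminus\{v\}]\,(t_p-x_v).$$
The set $T_v\setminus\{v\}$ is a union of components of $\Gamma-v$, and is empty unless $v$ is a cut vertex. So $M^1$ is spanned by the $t_i$, the $x_i$, the bridge splines, and the elements $[w^{-1}(p)\in G]\,(t_p-x_v)$, with $v$ a cut vertex and $G$ a component of $\Gamma-v$. These last elements are splines: they are the case $X=\{v\}$ of (6) below.

## 4. Trees and connectivity

This section depends only on Section 2.

Suppose $\Gamma$ is a tree. For $e=ij$ with $i<j$, put $\alpha_e=x_i-x_j$. For $w\in S_n$ and $D\subseteq E$, Lesnevich's *coset spline* is
$$\phi_{w,D}=\mathbf 1_{w\langle D\rangle}\prod_{e\in E\setminus D}\alpha_e,$$
where $\mathbf 1_{w\langle D\rangle}\in F$ is the indicator function of the coset.

**Theorem 4** ([Les, Theorem B], stated precisely in Theorem 3.7 and Corollary 3.8 there). *If $\Gamma$ is a tree, the coset splines generate $M$ as a $\mathbb C[x]$-module and as a $\mathbb C[t]$-module. Those of degree at most one, together with either the $x_i$ or the $t_i$, generate $M$ as a $\mathbb C$-algebra.*

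*Proof.* The $\alpha_e$ and $x_1$ form a basis of the linear forms in $\mathbb C[x]$. Expand $\rho=\sum_\mu a_\mu\mu$ in monomials $\mu$ in this basis, with $a_\mu\in F$. Condition (1) says exactly that each $a_\mu$ is invariant under the edges in $D_\mu=\{e:\alpha_e\nmid\mu\}$. So $M$ is the $\mathbb C$-span of the elements $\mathbf 1_{w\langle D_\mu\rangle}\,\mu$. These include the coset splines, and each is a monomial times a coset spline. This proves generation over $\mathbb C[x]$.

For generation over $\mathbb C[t]$, it now suffices to show that the $\mathbb C[t]$-span of the coset splines contains $\ell\phi_{w,D}$ for every linear form $\ell\in\mathbb C[x]$. These forms are spanned by the $\alpha_e$ with $e\in D$ and the sums $\sum_{i\in K}x_i$, where $K$ is a component of $([n],D)$. For these we have
$$\alpha_e\,\phi_{w,D}=\sum_{w'}\phi_{w',D\setminus\{e\}},\qquad\Bigl(\sum_{i\in K}x_i\Bigr)\phi_{w,D}=\Bigl(\sum_{p\in w(K)}t_p\Bigr)\phi_{w,D},$$
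where $w'$ runs over representatives of the cosets of $\langle D\setminus\{e\}\rangle$ in $w\langle D\rangle$.

Finally, two vertices lie in the same component of $([n],D)$ exactly when no edge outside $D$ separates them in $\Gamma$. Hence $\langle D\rangle=\bigcap_{e\notin D}\langle E\setminus\{e\}\rangle$. It follows that $\phi_{w,D}=\prod_{e\notin D}\phi_{w,E\setminus\{e\}}$, which gives the last assertion. ∎

Now let $\Gamma$ be any connected graph again.

**Theorem 5** ([Les, Theorem C]). *For $k\ge1$, the following are equivalent.*

- **(a)** *No set of fewer than $k$ vertices disconnects $\Gamma$.*
- **(b)** *$M_\Gamma^d=M_{K_n}^d$ for all $d<k$.*
- **(c)** *$S_n$ acts trivially on $L_d$ for all $d<k$.*

Since $M^d_{K_n}\subseteq M^d_\Gamma$ are finite-dimensional, equality in (b) is equivalent to isomorphism. The proof in [Les] uses Menger's theorem and a $P$-tableau computation for Hessenberg graphs. We need neither.

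*Proof.* **(a)⇒(b).** Let $\rho\in M_\Gamma^d$ with $d<k$, and fix $w$ and $i\ne j$. Set $x_j=x_i$ in $\rho_w-\rho_{w(i\,j)}$. Write the result $\delta$ in the variables $x_i$ and $y_l=x_l-x_i$ for $l\ne i,j$. We must show that $\delta=0$.

A monomial $\mu$ of degree $d$ involves $y_l$ for fewer than $k$ vertices $l$. By (a), some path from $i$ to $j$ avoids these vertices. The transposition $(i\,j)$ is a product of edges of this path. So by (1), $\delta$ vanishes when we set $y_l=0$ for all interior vertices $l$ of the path. This substitution does not change the coefficient of $\mu$, which is therefore zero.

**(b)⇒(a).** We adapt classes used for Hessenberg varieties in [AHM, AMS]. Suppose $X$ disconnects $\Gamma$. Let $G$ be a component of $\Gamma-X$, fix $p\in[n]$, and put
$$\rho=[w^{-1}(p)\in G]\prod_{r\in X}(t_p-x_r).\tag{6}$$
The product alone is a spline. So we need only check the spline condition when $w^{-1}(p)\in G$ and $(we)^{-1}(p)\notin G$. Then $e=lr$ with $w(l)=p$ and $r\in X$, and $t_p-t_{w(r)}$ divides $\rho(w)$, as required. Thus $\rho\in M_\Gamma^{|X|}$.

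Now take $l\in G$, $j\notin G\cup X$, and $w$ with $w(l)=p$. Then $\rho(w(l\,j))=0$, but $t_p-t_{w(j)}$ does not divide $\rho(w)$. So $\rho\notin M_{K_n}$, and (b) forces $|X|\ge k$.

**(b)⇒(c).** This is the standard left divided difference argument (cf. [Tym]). Let $\rho\in M_{K_n}$ and $\tau=(p\,q)$. Modulo $t_p-t_q$, we have $(\tau\cdot\rho)(w)\equiv\rho(\tau w)\equiv\rho(w)$. So $\eta=(\rho-\tau\cdot\rho)/(t_p-t_q)$ has polynomial values.

The map $\eta$ satisfies every spline congruence whose modulus is coprime to $t_p-t_q$. The remaining congruences compare $w$ with $\tau w$, and they hold because $\tau\cdot\eta=\eta$. Thus $\rho-\tau\cdot\rho\in(t_p-t_q)M_\Gamma$, and every transposition fixes the class of $\rho$ in $L$.

**(c)⇒(b).** Use induction on $d<k$, starting from $M^0=\mathbb C$. The $S_n$-average $\bar\rho$ of $\rho\in M_\Gamma^d$ has constant coefficients, so $\bar\rho\in\mathbb C[x]\subseteq M_{K_n}$. By (c), $\rho-\bar\rho\in\sum_pt_pM_\Gamma^{d-1}$, which lies in $M_{K_n}$ by induction. ∎
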